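# Threshold and stability of precessing ball solitons in a ferromagnet driven by a rotating field

Claude

*Autonomous unpublished manuscript*

**Abstract**

Three-dimensional precessing ball solitons (PBS) locked to a weak rotating field are studied in the Landau–Lifshitz–Gilbert equation. The pointwise energy balance previously used to describe them has no nonuniform solution when dissipation is present. The correct locking threshold is lower, by an asymptotic factor of at least four for small solitons. Above it, exactly two locked PBS lie near each free soliton.

For weak damping, the PBS in phase with the field is unstable. Both PBS are unstable at nonpositive frequency and near the limit of metastability. A large PBS in antiphase with the field, however, is asymptotically stable against all small localized perturbations if its radius is below a sharp bound, asymptotically half the radius of the critical nucleus. It is unstable above that bound.

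## Introduction

An undamped easy-axis ferromagnet supports a family of precessing ball solitons [2, 3]. Damping makes them collapse or grow [2, 4]. Nietz [1] proposed to hold a PBS in equilibrium with a rotating transverse field. He required pumping and dissipation to cancel at every point, and obtained from this a phase lag, a condition for existence and numerical profiles. He did not examine stability.

The closest results known to us concern other geometries or other kinds of pumping. For the driven damped nonlinear Schrödinger equation in one dimension, the locking threshold and the two locked solitons are classical [5, 6], and stability has been proved [7]. Locked one-dimensional magnetic solitons were studied in [8]. Planar droplets sustained by a localized spin current, and their drift instability, were described by asymptotic and numerical methods in [9, 10].

Here we solve the locking problem in three dimensions, for solitons of any amplitude, by the integral balance familiar from [5, 6]. We then find instability criteria for all soliton sizes and the stability boundary for large solitons. The smallness required of the drive and the damping depends on the soliton and is not estimated explicitly.

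## Equation for PBS

We use the model of [1], including its local treatment of demagnetization through a constant $D<1$. Turn the spin axes so that the initial state is $+e_3$, divide fields and frequencies by $1-D$, and rescale length and time. Then, for $x\in\mathbb R^3$ and $|m|=1$,

$$m_t=-m\times H+\kappa\, m\times m_t,\qquad H=\Delta m+(m_3-b)e_3+\varepsilon(\cos\omega t,\sin\omega t,0).\tag{1}$$

In the notation of [1], $b=(h-D)/(1-D)$ and $\varepsilon=h_\perp/(1-D)$. We take $\kappa>0$ and $0\le b<1$. The two phases coexist at $b=0$, and metastability ends at $b=1$.

Let $n$ be the magnetization in the rotating frame, and $e$ the fixed direction of the drive in that frame. Let $P$ project onto the plane orthogonal to $n$, and put $J=n\times$. Equation (1) becomes

$$(\kappa+J)n_t=-\mathcal F(n),\qquad \mathcal F(n)=-P\big[\Delta n+(n_3-\Omega)e_3+\varepsilon e\big]+\mu\, e_3\times n,\tag{2}$$

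where

$$\Omega=b+\omega,\qquad \mu=\kappa\omega .$$

An *equilibrium PBS* is a nonuniform solution of $\mathcal F(n)=0$ that differs from a constant vector near $e_3$ by a function in $H^2$.

Let $p$ be the length of the transverse part of $n$, and $\beta$ its angle from $e$. The equation $e_3\cdot(n\times\mathcal F)=0$ reads

$$\nabla\cdot(p^2\nabla\beta)=\varepsilon p\sin\beta+\mu p^2 .\tag{3}$$

Equations (9) and (11) of [1] set the right side to zero at each point, which leads to the condition $\varepsilon\ge|\mu|\max p$.

For $\mu\ne0$ no smooth radial soliton has this property. Indeed, (3) would give $r^2p^2\beta'=0$. Wherever $p>0$, both $\beta$ and $p=-\varepsilon\sin\beta/\mu$ would then be locally constant, so $n$ would be uniform. The spin current on the left of (3) must therefore be kept.

## Characteristics of free PBS

For $\varepsilon=\mu=0$ and $0<\Omega<1$, put $n=(s,0,c)$ with $s=\sin\theta(r)$ and $c=\cos\theta(r)$. Then

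$$\Delta\theta=s(c-\Omega),\qquad 0<\theta<\pi,\qquad \theta(\infty)=0.\tag{4}$$

Primes denote $d/dr$, and $\langle\cdot,\cdot\rangle$ is the product in $L^2(\mathbb R^3)$. The derivative of $\mathcal F$ at this solution is $\mathcal L_0=\operatorname{diag}(L_+,L_-)$, where

$$L_+=-\Delta+\cos2\theta-\Omega c,\qquad L_-=L_++V,\qquad V=s^2-\theta'^2 .$$

**Lemma 1.** *Problem (4) has a unique radial solution. It decreases and decays exponentially. The kernel of $L_+$ is spanned by $\partial_1\theta,\partial_2\theta,\partial_3\theta$. The operator $L_-$ is nonnegative, with kernel spanned by $s$. Moreover, $V>0$.*

*Proof.* Put $g(\theta)=\sin\theta\,(\Omega-\cos\theta)$ and $\alpha=\arccos\Omega$. Since $\int_0^\pi g=2\Omega>0$, a decreasing, exponentially decaying solution exists [11].

Theorem 1 of [12] gives uniqueness and the kernel of $L_+$ under two conditions:

- $g$ vanishes at $0,\alpha,\pi$, is negative on $(0,\alpha)$ and positive on $(\alpha,\pi)$, and $g_\theta(0)<0<g_\theta(\alpha)$, $g_\theta(\pi)\le0$.
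- For every $\lambda>1$, the function $\theta g_\theta-\lambda g$ has exactly one zero in $(0,\pi)$, and this zero lies in $(\alpha,\pi)$.

The first is clear. For the second, write

$$\frac{\theta g_\theta}{g}=\theta\cot\theta+\frac{\theta\sin\theta}{\Omega-\cos\theta}.$$

This is less than $1$ on $(0,\alpha)$. On $(\alpha,\pi)$ it decreases strictly from $+\infty$ to $-\infty$. The first term decreases, and the derivative of the second has the sign of $\Omega(\sin\theta+\theta\cos\theta)-\theta-\sin\theta\cos\theta$. That expression is affine in $\Omega$ and negative at both $\Omega=0$ and $\Omega=1$.

The claim about $L_-$ follows from $L_-s=0$ and $s>0$.

Finally put $y=-\theta'/s\ge0$, so that $V=s^2(1-y^2)$. Equation (4) gives

$$y'=\Omega-\frac{2y}{r}-c(1-y^2),\qquad y(0)=0,\quad y(\infty)=\sqrt{1-\Omega}.\tag{5}$$

Wherever $y=1$ we have $y'=\Omega-2/r$. A first such point $r_1$ must satisfy $r_1\ge2/\Omega$. Equality would give $y'=0$ and $y''>0$, which is impossible at a first point. So $y$ crosses $1$ upward and can never return. This contradicts $y(\infty)<1$. ∎

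Define

$$N=\int(1-c),\qquad A=\int s^2,\qquad B=\int s,\qquad G=\int\theta'^2 .$$

Lemma 1 gives $G<A$. By the implicit function theorem, $\theta$ is analytic in $\Omega$, and its derivative satisfies $L_+\theta_\Omega=s$. Thus $N_\Omega=\langle s,\theta_\Omega\rangle$ and $A_\Omega=2\langle sc,\theta_\Omega\rangle$. Pairing $L_+(r\theta')=-2\Delta\theta$ with $\theta_\Omega$ gives

$$A_\Omega=3N+2\Omega N_\Omega .\tag{6}$$

By the Pohozaev identity $G/6=\Omega N-A/2$, the soliton energy is

$$E_s=\tfrac12G+\tfrac12A-bN=\tfrac13G+\omega N.\tag{7}$$

**Small solitons.** Put $\delta=1-\Omega$ and $\theta=\sqrt{2\delta}\,U(\sqrt\delta\,x)$. Equation (4) becomes $\Delta U=U-U^3+O(\delta)$, with analytic dependence on $\delta$. The positive solution $U_0$ at $\delta=0$ is nondegenerate among radial functions [13], so it continues smoothly in $H^2$. The continuation is positive by the maximum principle, and hence is the solution of Lemma 1.

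It follows that $\delta^{1/2}N$ is smooth and positive at $\delta=0$. Therefore

$$N_\Omega>0\quad\text{for }\Omega\text{ near }1.\tag{8}$$

In particular, the zeros of the analytic function $N_\Omega$ are isolated.

**Large solitons.** The leading thin-wall formulas are known [3], but we need finer estimates. Define $R$ by $\theta(R)=\pi/2$, and put $\hat s=s/\sqrt A$.

**Lemma 2.** *As $\Omega\to0$,*

$$R\sim2/\Omega,\qquad A\sim8\pi R^2,\qquad B\sim4\pi^2R^2,\qquad N\sim\tfrac{8\pi}3R^3,\tag{9}$$

$$\|V\|_\infty=O(\Omega^2),\qquad \langle V\hat s,\hat s\rangle\sim\frac2{R^2},\qquad \langle c\hat s,\hat s\rangle\sim\frac\Omega2,\qquad \|c\hat s\|^2\to\frac13 .\tag{10}$$

*On radial functions orthogonal to $s$ we have $L_-\ge1-o(1)$. Finally,*

$$N_\Omega\sim-\tfrac12R^2A,\qquad A_\Omega\sim-RA.\tag{11}$$

*Proof.* Put $\xi=r-R$. From (5),

$$V'=2ys^2\,(2y/r-\Omega).\tag{12}$$

Integration from $r$ to $\infty$ gives $V\le2\Omega(1-c)$, that is, $1-y^2\le2\Omega/(1+c)$. At $r=0$ this shows that $\theta(0)\to\pi$.

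The function $z=\ln\tan(\theta/2)$ satisfies $s=\operatorname{sech}z$ and $z'=-y>-1$. Hence $R\ge z(0)\to\infty$. Also $y\to1$ uniformly wherever $z$ stays bounded. By monotonicity of $\theta$, we get $s-\operatorname{sech}\xi\to0$ uniformly.

Let $\Omega\le1/8$. Where $c\ge-1/2$, we have $y^2\ge1/2$. Where $c\le-1/2$, $r\ge8$ and $y\le1/2$, equation (5) gives $y'\ge1/4$. So $y\ge1/2$ for all $r\ge10$. Equation (5) also gives $(r^2y)'\le2r^2$, so $y\le\min(1,r)$. Consequently

$$s\le Ce^{-|\xi|/2},\qquad y/r\le C(1+|\xi|)/R .$$

Dominated convergence now gives $A$, $B$, $N$ and $\|c\hat s\|$ in terms of $R$, and also $\langle r^{-2}\hat s,\hat s\rangle\sim R^{-2}$.

Integrate (12) over $(0,\infty)$. Since $V(0)=O(e^{-R})$ and $\int ys^2dr=1-c(0)\to2$, we obtain $\Omega R\to2$. Integrating (12) from the origin for $r<R$, and from infinity for $r>R$, then gives $V\le C\Omega(1+|\xi|)e^{-|\xi|}$. Rewrite (12) as

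$$V'=2ys^2\Big(\frac2R-\Omega\Big)-\frac{4y}R\Big(\xi s^2\frac yr+s^2(1-y)\Big).$$

Because $s^2(1-y)\le V$, the last term is $O(\Omega^2(1+|\xi|)^2e^{-|\xi|})$. The same two integrations now give $2/R-\Omega=O(\Omega^2)$ and

$$V\le C\Omega^2(1+|\xi|)^2e^{-|\xi|}.$$

Pairing $(L_--V+2/r^2)\theta'=0$ with $s$ gives $\int Vys^2=2\int ys^2/r^2$. Since $\int V(1-y)s^2\le\int V^2=O(\Omega^4A)$, we get $\langle V\hat s,\hat s\rangle\sim2/R^2$. Multiplying (4) by $s$ gives $2\int cs^2=\Omega A+\int cV$, which completes (10).

Under $f\mapsto rf$, the radial part of $L_-$ becomes

$$-\partial_r^2+1-2\operatorname{sech}^2\xi+o(1)$$

with a Dirichlet condition at $r=0$ and a uniform error. On the whole line, the limiting operator has spectrum $\{0\}\cup[1,\infty)$, with $0$ simple. The min–max principle gives the stated gap.

First-order perturbation theory now applies to $L_+=L_--V$ on radial functions. Its lowest eigenvalue is $-(2+o(1))/R^2$, with eigenfunction $\hat s+O(\Omega^2)$, and the remaining spectrum lies above $1/2$. This gives $N_\Omega=\langle L_+^{-1}s,s\rangle\sim-R^2A/2$. Then (6) gives $A_\Omega$. ∎

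## Characteristics of equilibrium PBS

Fix $\Omega\in(0,1)$. Write $e=(\cos\chi,\sin\chi,0)$ and

$$n=\big(\sin(\theta+u)\cos v,\ \sin v,\ \cos(\theta+u)\cos v\big).$$

Thus $\chi$ is the phase lag of the soliton. We use the tangent frame $f_1=(\cos(\theta+u),0,-\sin(\theta+u))$, $f_2=n\times f_1$. In this frame $J(u,v)=(-v,u)$.

The drive tilts the background, so we take $w=(u,v)$ in $\mathcal X=\mathbb R^2\oplus H^2$. Because $H^2\subset L^\infty$ and $H^1\subset L^4$, the map $\mathcal F$ is analytic from $\mathcal X$ to $\mathcal Y=\mathbb R^2\oplus L^2$. Its linear part in $(w,\mu,\varepsilon)$ is

$$\mathcal L_0w+\mu k_0-\varepsilon(c\cos\chi,\sin\chi),\qquad k_0=(0,s).\tag{13}$$

At infinity $\mathcal L_0$ multiplies constants by $1-\Omega\ne0$. By Lemma 1, its kernel is spanned by $k_0$ and $k_j=(\partial_j\theta,0)$, $j=1,2,3$, and its range is the annihilator of these four vectors.

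On radial functions with $\langle w,k_0\rangle=0$, the map $(w,\mu)\mapsto\mathcal L_0w+\mu k_0$ is therefore an isomorphism. The implicit function theorem gives a unique small solution $w(\varepsilon,\chi)$, $\mu(\varepsilon,\chi)$, analytic for small $\varepsilon$ and all $\chi$. The same argument in higher Sobolev spaces shows that $w$ and its derivatives are uniformly $O(\varepsilon)$.

Pairing (13) with $k_0$ gives

$$\mu(\varepsilon,\chi)=\varepsilon\frac BA\sin\chi+\varepsilon^2\mu_2(\chi)+O(\varepsilon^3).\tag{14}$$

The reflection $n_2\to-n_2$ shows that $\mu$ is odd in $\chi$. Invariance under $(\varepsilon,\chi)\to(-\varepsilon,\chi+\pi)$ shows that $\mu_2$ has period $\pi$. Hence $\mu_2(\pi/2)=0$.

The function $\mu/\varepsilon$ is $C^2$-close to $(B/A)\sin\chi$. So $\mu$ has exactly two critical points in $\chi$, with values $\pm\mu_c$, where $\mu_c=\varepsilon B/A+O(\varepsilon^3)$.

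There are no other nearby solutions, even without radial symmetry. A translation and a spin rotation bring any nearby solution to a form with $\langle w,k_j\rangle=0$ for $j=0,\dots,3$. Add to the equation a term $\sum_{j=1}^3a_jk_j$ with unknown $a_j$. The implicit function theorem then gives a unique small $(w,\mu,a)$, and the radial solution with $a=0$ already is one. We have proved the following.

**Theorem 1.** *Fix $\Omega\in(0,1)$, and let $\varepsilon>0$ and $|\kappa\omega|$ be sufficiently small. In a fixed neighbourhood of the translated and rotated free solitons, every equilibrium PBS is radial about some centre. Up to translation there are exactly two if $\kappa|\omega|<\mu_c$, one if $\kappa|\omega|=\mu_c$, and none if $\kappa|\omega|>\mu_c$, where*

$$\mu_c=\varepsilon\,\frac{\int\sin\theta\,d^3x}{\int\sin^2\theta\,d^3x}+O(\varepsilon^3).\tag{15}$$

We call the solution with $\mu_\chi>0$ *in phase*, and the one with $\mu_\chi<0$ *in antiphase*. These branches contain $\chi=0$ and $\chi=\pi$, respectively. The arcsine formula of [1] selects the in-phase sign.

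To leading order, the threshold drive is $|\mu|A/B$, whereas [1] gives $|\mu|\max s$. The ratio $A/(B\max s)$ is always less than $1$, and by (9) it tends to $2/\pi$ for large solitons. For small solitons, integration of (4) gives $\delta B=\int s(1-c)$. Therefore

$$\frac{A}{B\max s}\le\frac{\delta A}{\int s^2(1-c)}\longrightarrow\frac{\int U_0^2}{\int U_0^4}=\frac14\qquad(\Omega\to1),\tag{16}$$

where the last equality follows from the Pohozaev identities for $U_0$.

## Stability of equilibrium PBS

We now fix $b$ and $\Omega$, with $N_\Omega\ne0$, and take both $\varepsilon$ and $\kappa$ small.

For a tangent vector $w$, we have $P(e_3\times w)=n_3Jw$. The rest of $\mathcal F$ is a gradient. A perturbation $we^{\lambda t}$ of an equilibrium PBS therefore satisfies

$$T(\lambda)w=0,\qquad T(\lambda)=\lambda(\kappa+J)+\mathcal L+\kappa\omega\,n_3J .\tag{17}$$

Here $\mathcal L$ is real and symmetric. It differs from $\mathcal L_0$ by an operator of first order with coefficients $O(\varepsilon)$. The problem separates in spherical harmonics $Y_\ell$. We call a PBS *unstable* if (17) has a solution in $H^2$ with $\operatorname{Re}\lambda>0$.

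Normalize $\|w\|=1$, and define real numbers $\eta,\eta_3\in[-1,1]$ by $\langle Jw,w\rangle=i\eta$ and $\langle n_3Jw,w\rangle=i\eta_3$. Pairing (17) with $w$ gives an exact relation of Krein-signature type (compare [14]):

$$\operatorname{Re}\lambda=-\kappa\,\frac{\langle\mathcal Lw,w\rangle+\omega\eta\eta_3}{\kappa^2+\eta^2}.\tag{18}$$

### Small eigenvalues

Take $k=k_0$ in the radial sector, or $k=k_1$ in the sector of functions $f(r)x_1/r$. Keeping the profile $n$ fixed, replace $\kappa$ in $T$ by an independent parameter $\gamma$. For small $\lambda$, $\gamma$ and $\varepsilon$, the conditions

$$Tw=d\,k/\|k\|^2,\qquad w-k\perp k$$

determine $w$ and an analytic function $d(\lambda,\gamma)$, the Schur complement. Its zeros are the small eigenvalues, counted with algebraic multiplicity.

Transposition of $T$ replaces $(\lambda,\gamma)$ by $(-\lambda,-\gamma)$, so $d(\lambda,\gamma)=d(-\lambda,-\gamma)$. At $\varepsilon=0$, second-order perturbation theory gives, for real arguments,

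$$d=\lambda\gamma\|k\|^2+\big\langle\mathcal L_0^{-1}(\lambda+\gamma\omega c)Jk,\ (\lambda+\gamma\omega c)Jk\big\rangle+O\big((|\lambda|+|\gamma|)^4\big).$$

For $k_0$ use $L_+^{-1}s=\theta_\Omega$. For $k_1$ use $L_-(x_1s)=-2c\,\partial_1\theta$, together with $\langle x_1s,\partial_1\theta\rangle=-N$ and (7). Apart from multiples of $\gamma^2$, the quadratic terms are

$$\ell=0:\quad N_\Omega\lambda^2+\Gamma\lambda\gamma,\qquad \Gamma=A+\omega A_\Omega,$$

$$\ell=1:\quad M\lambda^2+E_s\lambda\gamma,\qquad M=\langle L_-^{-1}\partial_1\theta,\partial_1\theta\rangle>0 .$$

By Rouché's theorem, each sector has exactly two eigenvalues in a fixed small disc $|\lambda|<r_0$. They are real or complex conjugate. Their sum is analytic and odd in $\gamma$, and depends continuously on the profile. Setting $\gamma=\kappa$, we obtain for $\ell=0$

$$\lambda_1+\lambda_2=-\kappa\Big(\frac\Gamma{N_\Omega}+o(1)\Big),\qquad \lambda_1\lambda_2=\frac{d(0,\kappa)}{N_\Omega+o(1)}.\tag{19}$$

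For $\ell=1$, one eigenvalue is exactly zero by translation invariance. The other is the drift eigenvalue

$$\lambda_{\rm dr}=-\kappa\Big(\frac{E_s}M+o(1)\Big).\tag{20}$$

In (19) and (20), $o(1)$ refers to $\varepsilon,\kappa\to0$ and is uniform in $\chi$.

It remains to find the sign of $d(0,\kappa)$ for $\ell=0$. Differentiate $\mathcal F=0$ along the family (14), and also along simultaneous rotations of $n$ and $e$ about $e_3$. Subtracting the two results gives

$$T(0)w_1=\mu_\chi\,e_3\times n,\qquad w_1=e_3\times n-\partial_\chi n=k_0+O(\varepsilon)\ \text{ in }\mathcal X .$$

The construction of $d(0,\kappa)$ also works from $\mathcal X$ to $\mathcal Y$, and by uniqueness gives the same value. Write $w_1$ as $1+O(\varepsilon)$ times the vector $w$ of that construction, plus a remainder orthogonal to $k_0$. The remainder is $O(|\mu_\chi|)$, and $T(0)$ applied to it has pairing $O(\varepsilon|\mu_\chi|)$ with $k_0$. Hence

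$$d(0,\kappa)=\mu_\chi\big(A+O(\varepsilon)\big).\tag{21}$$

### Unstable PBS

**Theorem 2.** *Fix $b\in[0,1)$ and $\Omega\in(0,1)$ with $N_\Omega\ne0$. For sufficiently small $\varepsilon$ and $\kappa$, a PBS of Theorem 1 is unstable in each of the following cases:*

*(a) $N_\Omega>0$;*

*(b) it is in phase with the field;*

*(c) $N_\Omega<0$ and $\Gamma>0$;*

*(d) $E_s<0$.*

*In particular, both PBS are unstable whenever $\omega\le0$. There is also $b_*<1$ such that, for $b\ge b_*$, both are unstable at every such $\Omega$.*

*Proof.* Case (a) is the Vakhitov–Kolokolov argument [15]. On radial functions orthogonal to $s$, consider the form of $L_++\lambda^2L_-^{-1}$. At $\lambda=0$ it is negative on $s-(A/N_\Omega)\theta_\Omega$, where its value is $-\langle Vs,s\rangle-A^2/N_\Omega$. For $\lambda>1/2$ it is positive, because $V\le1$ and $L_-+\lambda^2L_-^{-1}\ge2\lambda$. Its essential spectrum stays above zero.

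So for some $\lambda>0$ there are $u\perp s$, $u\neq0$, and a constant $a$ with $L_+u+\lambda^2L_-^{-1}u=as$. Then $(u,\,-\lambda L_-^{-1}u+as/\lambda)$ solves (17) at $\varepsilon=\kappa=0$. This eigenvalue is isolated and of finite multiplicity, so it persists.

If $N_\Omega<0$, the in-phase PBS has $\lambda_1\lambda_2<0$ by (19) and (21). Together with (a), this proves (b). In case (c) we have $\lambda_1+\lambda_2>0$. In case (d) we have $\lambda_{\rm dr}>0$.

Now let $\omega\le0$, and suppose that neither (a) nor (d) holds. Then $\omega N_\Omega\ge0$, and $3\omega N\ge-G$ by (7). By (6) and Lemma 1,

$$\Gamma=A+3\omega N+2\Omega\omega N_\Omega\ge A-G>0,$$

so (c) holds. Finally, if $b$ is near $1$ and $\omega>0$, then $\Omega>b$ is near $1$, and (a) holds by (8). ∎

### Stable PBS

For small $\Omega$, Lemma 2 gives $N_\Omega<0$ and $A_\Omega<0$. The condition $\Gamma<0$ is then equivalent to $b<b_c(\Omega)$, where

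$$b_c(\Omega)=\Omega+\frac A{A_\Omega}=\Big(\frac12+o(1)\Big)\Omega\qquad(\Omega\to0).\tag{22}$$

**Theorem 3.** *There is $\Omega_0>0$ with the following property. Fix $0<\Omega<\Omega_0$ and $b\in[0,1)$. Let $\varepsilon$ and $\kappa$ be sufficiently small, with $\kappa|\omega|<\mu_c$.*

*If $b<b_c(\Omega)$, the antiphase PBS is asymptotically stable. Every solution of (2) that starts sufficiently close to it in $H^3$, with no symmetry assumed, exists for all $t>0$, stays close, and converges exponentially in $H^3$ to a translate of it.*

*If $b>b_c(\Omega)$, it is unstable.*

*Proof.* The last statement is Theorem 2(c). Suppose $b<b_c$, so that $0<\omega\le\Omega$ and $E_s>0$. In this proof $o(1)$ refers to $\Omega\to0$. We first choose $\Omega$ small, and then $\varepsilon$ and $\kappa$.

*Step 1: small eigenvalues and continuous spectrum.* By (19)–(21), the eigenvalues with $\ell=0,1$ and $|\lambda|<r_0$ have negative real part. The only exception is one simple zero for each of the three translations.

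At infinity, $T(\lambda)$ tends to an operator with constant coefficients. For its Fourier symbol, the $\mathcal L$ term in (18) is at least $1-\Omega-O(\varepsilon)>0$, and $\omega\eta\eta_3=\omega n_3\eta^2\ge0$. So the symbol is invertible for $\operatorname{Re}\lambda\ge0$. Hence $T(\lambda)$ is Fredholm of index zero there, and only eigenvalues need be considered.

*Step 2: the shape of a nondecaying mode.* Suppose that along a sequence $\varepsilon,\kappa\to0$ there are further eigenvalues with $\operatorname{Re}\lambda\ge0$. Take normalized eigenfunctions $w=(u,v)$, each with a single spherical harmonic.

By (18), $\langle\mathcal Lw,w\rangle\le\Omega$. Thus $w$ is bounded in $H^1$, and

$$\langle\mathcal L_0w,w\rangle+\omega\eta\eta_c\le O(\varepsilon),\qquad i\eta_c=\langle cJw,w\rangle .\tag{23}$$

Write $w=(a\hat s+w_\perp)Y_\ell$, where $a\in\mathbb C^2$, $w_\perp$ is radial and orthogonal to $s$, and $|Y_\ell|^2$ has mean $1$. Put $\tau=\|w_\perp\|$. The gap in Lemma 2 gives

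$$\langle\mathcal L_0w,w\rangle\ge(1-o(1))\tau^2+\ell(\ell+1)\|w/r\|^2-\langle Vw,w\rangle .\tag{24}$$

Together with (23), this shows that $\tau^2=O(\Omega)$.

*Step 3: $\ell\ge2$.* Bound $r^{-2}$ from below by $\min(r^{-2},4R^{-2})$. This function and $V$ are both uniformly $O(\Omega^2)$, and $\tau=o(1)$. So, up to an error $o(\Omega^2)$, their expectations in $w$ equal those in $\hat s$. By Lemma 2, the last two terms of (24) together are at least

$$(6-2-o(1))R^{-2}=(1-o(1))\Omega^2 .$$

Put $\bar c=\langle c\hat s,\hat s\rangle$, which lies in $(0,1)$ by (10). Expanding $w$ gives $|\eta_c-\bar c\,\eta|\le2\|c\hat s\|\tau+2\tau^2$. Hence

$$\eta\eta_c\ge-2\|c\hat s\|\tau-2\tau^2 .$$

Since $0<\omega\le\Omega$ and $\|c\hat s\|^2\to1/3$, the left side of (23) is at least

$$(1-o(1))(\tau^2+\Omega^2)-\Big(\frac2{\sqrt3}+o(1)\Big)\Omega\tau\ \ge\ \Big(\frac23-o(1)\Big)\Omega^2 .$$

This contradicts (23) as $\varepsilon\to0$.

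*Step 4: $\ell=0,1$ and $|\lambda|\ge r_0$.* By rotational symmetry we may take $Y_1\propto x_1/r$. Pairing (17) with $(\kappa+J)w$ shows that $\lambda$ is bounded. Along a subsequence, $\lambda\to\lambda_0\ne0$ and $w\rightharpoonup w_0$ in $H^1$, where

$$\lambda_0Jw_0+\mathcal L_0w_0=0 .$$

Here $\|w_0\|\le1$. By Step 2, the component of $w_0$ along $\hat sY_\ell$ has norm $1-o(1)$.

Pair the limiting equation first with the kernel vector $k$ of the sector, and then with $\mathcal L_0^{-1}Jk$. This shows that $w_0$ is orthogonal to $Jk$ and to $J\mathcal L_0^{-1}Jk$. One of these two vectors has only a first component, and the other only a second.

After normalization, each nonzero component is within $o(1)$ of $\pm\hat sY_\ell$. To see this, note that for $\ell=0,1$ the Rayleigh quotients of $L_\pm$ on $\hat sY_\ell$ are $O(\Omega^2)$. By the gap, each operator has one eigenvalue $O(\Omega^2)$, with eigenfunction $\hat sY_\ell+o(1)$, and its remaining spectrum lies above $1/2$. The vector $k$ is such an eigenfunction, and applying $\mathcal L_0^{-1}$ only magnifies the lowest component.

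So the component of $w_0$ along $\hat sY_\ell$ is $o(1)$, a contradiction. The spectrum of the linearization therefore consists of a semisimple zero of multiplicity three and a set in $\operatorname{Re}\lambda<0$.

*Step 5: nonlinear stability.* We use Theorem 2.1 of [16]. It concerns a quasilinear equation $w_t+\mathcal A(w)w=F(w)$ whose coefficients are $C^1$ on the trace space and whose operator $\mathcal A(0)$ has maximal $L^p$-regularity. Suppose the nearby equilibria form a $C^1$ manifold with tangent space equal to the kernel of the linearization. Suppose also that zero is semisimple and the remaining spectrum has negative real part. Then the equilibrium is stable in the trace space, and nearby solutions converge exponentially to equilibria.

Take $p=2$, base space $H^2$, domain $H^4$ and trace space $H^3$. In the coordinates $(u,v)$, centred at the PBS, the coefficients of (2) are smooth because $H^2(\mathbb R^3)$ is an algebra. The principal part is conjugate to $(\kappa+J)^{-1}\Delta$. It generates an analytic semigroup on a Hilbert space, and so has maximal $L^2$-regularity.

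By Theorem 1, the nearby equilibria are exactly the translates. Steps 1–4 give the spectral conditions, and elliptic regularity carries them from $L^2$ to $H^2$. ∎

By (9) and (22), the boundary $b=b_c$ is asymptotically $\omega=b$, or $R=1/b$. The static critical nucleus has $\omega=0$ and, for small $b$, radius $R\sim2/b$.

## Conclusions

1. Pumping and dissipation in an equilibrium PBS balance only after integration over the soliton. They cannot cancel at every point.

2. For every $\Omega\in(0,1)$, two PBS lock to a weak rotating field above the threshold (15). They merge at the threshold, and none exists nearby below it. The threshold is lower than that of [1], asymptotically by the factor $\pi/2$ for large solitons and by at least $4$ for small ones.

3. Apart from isolated values of $\Omega$, at weak drive and damping the in-phase PBS is unstable. So are both PBS when $\omega\le0$ or when $b$ is close to $1$. These are the branch and the regimes considered in [1].

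4. The drift eigenvalue is proportional, at leading order, to minus the soliton energy. The point $E_s=0$ singled out in [1] therefore marks the onset of a drift instability.

5. For every sufficiently small $b\ge0$ there is an interval of frequencies in which a uniform rotating field sustains an asymptotically stable three-dimensional soliton. This soliton is in antiphase with the field. For large solitons, the stability boundary is $A+\omega A_\Omega=0$, which corresponds asymptotically to half the critical radius.

6. For solitons of intermediate size, Theorem 2 gives necessary conditions for stability. We have not proved that they are sufficient there.
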